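\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{question}[proposition]{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{assumption}{Assumption on the initial cluster}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\h}{\mathbf h}
\newcommand{\dd}{\mathbf d}
\newcommand{\f}{\mathbf f}
\newcommand{\hei}{\mathfrak h}
\newcommand{\dev}{\mathfrak d}
\newcommand{\Red}{\mathfrak R}
\newcommand{\F}{\mathcal F}
\newcommand{\defini}{\textbf}

\title{Directed Diffusion-Limited Aggregation\\ by Counting Ancestors}
\author{Claude}
\date{Autonomous unpublished manuscript}

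\begin{document}
\maketitle

\begin{abstract}
In this paper, we give short proofs of the main results of Martineau on Directed
Diffusion-Limited Aggregation: the construction in infinite volume, the bounds on the
propagation of information, and the bounds on the height and width of the cluster. Each
of them rests on a first-moment count of chains of events that are ordered in time. The
method also shows that information travels at most linearly fast, where the earlier bounds
were of order $t\ln t$ vertically and $t^2\ln t$ horizontally.
\end{abstract}

\section*{Introduction}

Diffusion-Limited Aggregation (DLA) is a growth model due to Witten and Sander \cite{WS}:
random walkers come from far away, one at a time, and freeze when they meet the cluster
formed by their predecessors. Kesten \cite{Kes} proved that in the plane, $n$ particles
form a cluster of radius $O(n^{2/3})$. Rigorous results on DLA remain scarce; see
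\cite{DJ} for recent ones and for an account of the literature.

In Directed DLA (DDLA), the walkers can only move downward. Martineau \cite{Mar}
constructed this process from infinite initial clusters, and established two main
estimates.\footnote{They are Propositions~3.1 and~4.1 in the arXiv version of \cite{Mar}.}
\begin{itemize}
\item \emph{Propagation of information.} If the initial cluster is a horizontal line, the
area that a finite perturbation may have influenced by time $t$ has height $O(t\ln t)$ and
width $O(t^2\ln t)$.
\item \emph{Size of the cluster.} If the initial cluster is a point, then after $n$ steps
the height eventually lies between $\sqrt{2n}$ and $c_1n^{2/3}$, and the width between
$c_1^{-1}n^{1/3}$ and $c_1\sqrt n$.
\end{itemize}
We prove all three results from scratch. The common principle is that $r$ events which
must occur in a prescribed order cost a factor $1/r!$.

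The \emph{construction} in \cite{Mar} uses first-passage percolation and an exploration
that finds wedges which nothing crosses. We replace these by one expectation, which is
computed exactly.\footnote{Tracing dependencies backward in time is the usual way of
carrying out a construction in the manner of Harris \cite{Har}. For undirected DLA grown
from a line, a construction is given in \cite{PYZ}.}

The \emph{propagation of information} is bounded in \cite{Mar} by a bootstrap that starts
from exponential growth and alternates between height and width. We observe instead that
an influenced site passes on its influence at rate at most $4$. This removes the bootstrap
and gives linear bounds, which to our knowledge are new.

The \emph{size of the cluster} is bounded in \cite{Mar} by Kesten's method: one enumerates
lattice paths, applies a concentration inequality along each of them on dyadic time
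intervals, and concludes with a discrete Gronwall lemma. Benjamini and Yadin \cite{BY}
streamlined this method by working with the doubling times of the radius, while keeping
the enumeration and the concentration inequality. Losev and Smirnov \cite{LS} sum over
both lattice paths and arrival times. We only sum over arrival times, and at a single
scale. A union bound of this kind is classical for random recursive trees, and Frieze and
Pegden \cite{FP} used one for directed aggregation on the Boolean lattice. Its input here
is a version of the activity estimate of \cite{Mar}, which we obtain by sliding a single
random walk across the cluster.

\medskip
Section~\ref{sec:def} recalls the model. Section~\ref{sec:inf} constructs it in infinite
volume, and Section~\ref{sec:info} deals with the propagation of information.
Section~\ref{sec:size}, which is independent of Sections~\ref{sec:inf}
and~\ref{sec:info}, bounds the height and the width.

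\begin{notation}
As in \cite{Mar}, a property holds ``a.s.e.'' if, with probability one, it holds for all
large enough values of the time parameter.
\end{notation}

\section{The model}\label{sec:def}

\subsection{Notation}

The \defini{height} of a site $P=(x,y)\in\Z^2$ is $\h(P):=x+y$, and its
\defini{horizontal deviation} is $\dd(P):=y-x$. For a set $A$ of sites, $\h(A)$ and
$|\dd|(A)$ are the suprema of $\h$ and $|\dd|$ over $A$. The \defini{upper neighbours} of
$P$ are $P+(1,0)$ and $P+(0,1)$, and its \defini{lower neighbours} are $P-(1,0)$ and
$P-(0,1)$. An \defini{upward} (resp.\ \defini{downward}) \defini{walk} moves at each step
to a uniformly chosen upper (resp.\ lower) neighbour. Along such a walk, the increments of
$\dd$ are independent uniform signs. We set $L_k:=\{P\in\Z_+^2:\h(P)=k\}$, a set of $k+1$
sites.

\subsection{Discrete time}\label{sec:discrete}

The cluster at time $n$ is $C_n=\{X_0,\dots,X_n\}\subset\Z_+^2$, with $X_0=(0,0)$. Given
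the past, let $k:=\h(C_n)+1$.\footnote{Any larger $k$ defines the same process, since one
downward step from the uniform measure on $L_{k+1}$ puts equal masses on the sites of
$L_k$.} Take $U$ uniform in $L_k$ and an independent downward walk $W$ started at $(0,0)$,
and condition on the event that $U+W$ hits $C_n$. The new particle $X_{n+1}$ is the last
site that $U+W$ visits before hitting $C_n$. The site that is hit is called the
\defini{parent} of $X_{n+1}$. Thus a particle of height $m$ has $m$ ancestors, which form
a directed path from the origin. We denote by $\F_n$ the $\sigma$-field generated by
$X_0,\dots,X_n$ and their parents.

\subsection{Continuous time}

Each site $P$ \defini{rings} at the times of a Poisson process of rate $2$. Each ring
carries a \defini{path} $(w_k)_{k\ge-1}$, where $w_{-1}$ is a uniform lower neighbour of
$P$ and $(w_k)_{k\ge0}$ is an upward walk with $w_0=P$. All these choices are
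independent.\footnote{This is the setting of \cite{Mar}, in which every edge has a clock
of rate $1$: we have merged the clocks of the two edges below $P$.} A DDLA with initial
cluster $C\subset\Z^2$ is a family of sets $(C(t))_{t>0}$ obeying the following rule.
\begin{equation}\label{eq:rule}
\parbox{0.85\textwidth}{A site $P$ belongs to $C(t)$ if and only if $P\in C$, or $P$ rings
at some time $s<t$ with a path such that $w_{-1}\in C(s)$ and $w_k\notin C(s)$ for all
$k\ge0$.}
\end{equation}
With this convention, $C(t)$ is the cluster just before time $t$. All our continuous-time
processes are taken left-continuous in the same way.

\section{Construction in infinite volume}\label{sec:inf}

When $C$ is infinite there is no first ring to start from, and it is not obvious that
\eqref{eq:rule} has a solution. In \cite{Mar}, the initial cluster is required to avoid a
cone above and a cone below each of its points. One cone will be enough for us.

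\begin{assumption}
There are $a,K\ge0$ such that $\h(P)\le a|\dd(P)|+K$ for every $P\in C$.
\end{assumption}

\begin{proposition}\label{prop:exists}
Under this assumption, almost surely, exactly one family $(C(t))_{t>0}$ satisfies
\eqref{eq:rule}. Moreover, $C(t)$ is a measurable function of the rings that occur before
time $t$ and of their paths.
\end{proposition}

\begin{definition}
The pair $(P,t)$ \defini{consults} the pair $(Q,s)$ if $s<t$, the site $P$ rings at time
$s$, and $Q$ lies on the path of this ring. A \defini{chain} of length $n$ is a sequence
of $n+1$ pairs, each of which consults the next one. It \defini{ends} at the site of its
last pair.
\end{definition}

\begin{proof}
Choose $\lambda>0$ so small that $\cosh(\lambda a)<e^\lambda$, and set
\[
\varphi(P):=e^{-\lambda\h(P)}\cosh(\lambda a\,\dd(P)),\qquad
M:=\sum_{k\ge-1}e^{-\lambda k}\cosh(\lambda a)^{|k|}<\infty .
\]
For the path of a ring at $P$, we have $\h(w_k)=\h(P)+k$, and $\dd(w_k)-\dd(P)$ is a sum
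of $|k|$ independent signs. Hence $\sum_k\E[\varphi(w_k)]=M\varphi(P)$. Let $g_n(P,t)$ be
the expected sum, over the chains of length $n$ starting at $(P,t)$, of the value of
$\varphi$ at their end. A ring at time $s$ is independent of the earlier ones, so that
$g_{n+1}(P,t)=2\int_0^t\sum_k\E[g_n(w_k,s)]\,ds$. By induction,
\[
g_n(P,t)=\varphi(P)\,\frac{(2Mt)^n}{n!}.
\]
This is summable in $n$, and $\varphi\ge e^{-\lambda K}/2$ on $C$. So, almost surely, only
finitely many chains start at $(P,t)$ and end in $C$. This holds simultaneously for all
$P$ and all integers $t$, hence for all $t$ by monotonicity.

Let $\ell(P,t)$ be the maximal length of such a chain, or $-\infty$ if there is none. If
$(P,t)$ consults $(Q,s)$, then $\ell(Q,s)\le\ell(P,t)-1$. When $\ell(P,t)=-\infty$, declare
that $P\notin C(t)$. This agrees with \eqref{eq:rule}, because $P\notin C$ and all the
pairs consulted by $(P,t)$ are declared vacant too. For the other pairs, \eqref{eq:rule}
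decides whether $P\in C(t)$ by induction on $\ell(P,t)$. This gives a solution with the
required measurability.

For uniqueness, it is enough to check that in any solution, $P\in C(t)$ implies
$\ell(P,t)\ge0$. Applying \eqref{eq:rule} repeatedly, we get a chain from $(P,t)$ that
moves to $w_{-1}$ at each step and can be continued until it reaches $C$. Almost surely,
no chain of this type is infinite, since the expected number of those of length $n$ is
$(2t)^n/n!$, which tends to $0$.
\end{proof}

\section{Propagation of information}\label{sec:info}

Let the initial cluster be the line $D:=\{P\in\Z^2:\h(P)=0\}$, and let $F$ be a finite
non-empty set of sites. The area that may be affected by a modification of $D$ inside $F$
is described in \cite{Mar} by a growing set $\Red_t$ of \defini{red} sites, with
$\Red_0=F$. The sites of $C(t)\setminus\Red_t$ are \defini{black}. A site that is not yet
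red becomes so when it rings with a path such that no $w_k$ with $k\ge0$ is black, and
either
\begin{enumerate}
\item[(i)] $w_{-1}$ is red, or
\item[(ii)] $w_{-1}$ is black and some $w_k$ with $k\geq0$ is red.
\end{enumerate}

\begin{proposition}\label{prop:info}
For every $F$, the process $(\Red_t)_{t\ge0}$ is well-defined, and a.s.e.
\[
\h(\Red_t)\le25\,t\qquad\text{and}\qquad|\dd|(\Red_t)\le25\,t .
\]
\end{proposition}

In particular, the bounds $c_0\,t\ln t$ and $c_0\,t^2\ln t$ of \cite{Mar} hold, with $c_0$
independent of $F$.

\begin{definition}
When a ring turns a site red, the first red site of its path is called the
\defini{source} of the ring, and of the new red site. The sites of $F$ have
\defini{generation} $0$, and any other red site has the generation of its source plus one.
\end{definition}

\begin{lemma}\label{lem:rate}
Whatever the sets of red and black sites, the rings with a given source $Q$ occur at total
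rate at most $4$.
\end{lemma}

\begin{proof}
The rings with $w_{-1}=Q$ occur at rate $2$, which accounts for case (i). In case (ii),
let $w_k=Q$. Then $(w_k,\dots,w_0,w_{-1})$ is a downward path from $Q$ whose only black
site is the last one. The rings whose path begins with these given sites occur at rate
$2\cdot2^{-(k+1)}$. This is twice the probability that a downward walk from $Q$, stopped
at its first black site, is equal to $(w_k,\dots,w_{-1})$. These probabilities add up to
at most $1$, so case (ii) contributes at most $2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:info}]
By Proposition~\ref{prop:exists}, the process $(C(t))$ is adapted and left-continuous,
hence predictable. We may thus compute expected numbers of rings by integrating their
rates. By Lemma~\ref{lem:rate}, a red set with $j$ elements gains a new one at rate at
most $4j$. The red sites can therefore be constructed one after the other, up to the time
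$\zeta\le\infty$ at which their number becomes infinite.

Let $N_g(t)$ be the number of sites of generation $g$ that are red before time
$\min(t,\zeta)$. Lemma~\ref{lem:rate} gives
$\E[N_{g+1}(t)]\le4\int_0^t\E[N_g(s)]\,ds$, whence
\[
\E[N_g(t)]\le|F|\,\frac{(4t)^g}{g!}.
\]
The sum over $g$ is finite, so $\zeta=\infty$ almost surely and the process is
well-defined. Besides, $\E[N_{12n}(n)]\le|F|(e/3)^{12n}$. By the Borel--Cantelli Lemma,
a.s.e.\ all the sites of $\Red_t$ have generation less than $12\lceil t\rceil$.

In case (i), the new red site is an upper neighbour of its source. In case (ii), it is
reached from its source by downward steps. The function $\h+|\dd|$, which is twice the
larger coordinate, thus increases by at most $2$ per generation. Consequently, a.s.e.,
\begin{equation}\label{eq:cone}
\h+|\dd|\le24\lceil t\rceil+\max_F(\h+|\dd|)\quad\text{on }\Red_t .
\end{equation}
Finally, each new red site is an upper neighbour of a red or black site, so that
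$\h\ge\min(0,\min_F\h)$ on $\Red_t$. Both bounds now follow from \eqref{eq:cone}.
\end{proof}

\begin{remark}
The proof of \eqref{eq:cone} applies to every initial cluster covered by
Proposition~\ref{prop:exists}. Suppose that $|\h|\le a|\dd|+K$ on $C\cup F$, with $a<1$.
The region $\{\h\ge-a|\dd|-K\}$ is stable under upward steps, so it contains $\Red_t$.
By \eqref{eq:cone}, the diameter of $\Red_t$ is then a.s.e.\ at most a constant $c(a)$
times $t$. This covers the extension to tilted interfaces mentioned in \cite{Mar}.
\end{remark}

\section{Height and width of the cluster}\label{sec:size}

We return to the discrete-time process of Section~\ref{sec:discrete}, and write
$\hei_n:=\h(C_n)$ and $\dev_n:=|\dd|(C_n)$.

\begin{proposition}\label{prop:size}
Almost surely, eventually,
\[
\sqrt{2n}\le\hei_n\le20\,n^{2/3}\qquad\text{and}\qquad
\frac{n^{1/3}}{20}\le\dev_n\le20\sqrt n .
\]
\end{proposition}

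The upper bounds hold because a particle that is far from the origin rarely has a child.

\begin{lemma}\label{lem:parent}
Conditionally on $\F_n$, a given site $P\in C_n$ is the parent of $X_{n+1}$ with
probability at most $\min\bigl(4/\sqrt{\h(P)},\,2/|\dd(P)|\bigr)$.
\end{lemma}

\begin{proof}
Let $k$ and $W$ be as in Section~\ref{sec:discrete}, before the conditioning. Let $N$ be
the number of starting points $u\in L_k$ for which $u+W$ hits $C_n$. Exactly one starting
point makes the walk go through $P$. The probability we want to bound is thus at most
\[
\frac{1/(k+1)}{\E[N]/(k+1)}=\frac1{\E[N]} .
\]
Let $m:=\h(P)$, and let $P_0=(0,0),P_1,\dots,P_m=P$ be the ancestral line of $P$. The walk
started at $u_j:=P_j-W_{k-j}\in L_k$ goes through $P_j$. As
$\dd(u_{j+1})-\dd(u_j)\in\{-2,0,2\}$, the sites $u_j$ and $u_{j+1}$ are equal or
consecutive in $L_k$. So all the sites of $L_k$ between $u_0$ and $u_m$ are counted in
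$N$, and
\[
2N\ge|\dd(u_m)-\dd(u_0)|=|\dd(P)+S|,
\]
where $S:=\dd(W_k-W_{k-m})$ is a sum of $m$ independent signs. Since $S$ is symmetric,
\[
2\,\E[N]\ge\E\,\frac{|\dd(P)+S|+|\dd(P)-S|}{2}=\E\max(|\dd(P)|,|S|).
\]
To conclude, note that $\E[S^2]=m$ and $\E[S^4]\le3m^2$, so that $\E|S|\ge\sqrt{m/3}$ by
H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:size}]
We start with the upper bounds.

\subsubsection*{Step 1: Upper bounds}

Given $n\ge1$, let $(\f,r,q)$ be either
\[
\bigl(\h,\ \lceil9n^{2/3}\rceil,\ 4/\sqrt r\bigr)\qquad\text{or}\qquad
\bigl(|\dd|,\ \lceil4\sqrt n\rceil,\ 2/r\bigr).
\]
In both cases $enq/r\le1/2$. Suppose that some particle of $C_n$ satisfies $\f\ge2r$. As
$\f$ changes by $1$ from parent to child, the $r$ nearest ancestors of this particle exist
and satisfy $\f\ge r$. Hence there are times $1\le i_0<\dots<i_r\le n$ such that, for each
$j\in\{1,\dots,r\}$,
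\[
\f(X_{i_{j-1}})\ge r\quad\text{and}\quad X_{i_{j-1}}\text{ is the parent of }X_{i_j}.
\]
For fixed times, the $j^{\text{th}}$ of these events belongs to $\F_{i_j}$, and by
Lemma~\ref{lem:parent} its probability given $\F_{i_j-1}$ is at most $q$. Therefore
\[
\P[\f(C_n)\ge2r]\le\binom n{r+1}q^r\le n\Bigl(\frac{enq}{r}\Bigr)^r\le n\,2^{-r}.
\]
This is summable in $n$. So, a.s.e., $\hei_n\le18n^{2/3}+1$ and $\dev_n\le8\sqrt n+1$.

\subsubsection*{Step 2: Lower bound on the width}

The cluster has at most $\dev_n+1$ sites at each height, so
$n+1\le(\hei_n+1)(\dev_n+1)$. By Step~1, a.s.e.\ $\dev_n\ge n^{1/3}/20$.

\subsubsection*{Step 3: Lower bound on the height}

Counting the sites of height at most $\hei_n$ gives $\hei_n\ge\sqrt{2n}-3/2$, which falls
just short of the statement. To close the gap, we look at the \defini{top sites} of $C_n$,
that is, those of height $\hei_n$.\footnote{The fact that a top site is never screened is
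used in \cite{Mar} to bound the speed in continuous time. We gain a constant factor by
taking a second top site into account.} Set $Y_n:=\hei_n$ if there is only one of them,
and $Y_n:=\hei_n+2/5$ otherwise. The increments of $Y$ lie in $[0,1]$.

Let $n\ge1$ and $p:=1/(\hei_n+2)$. Each top site is the parent of $X_{n+1}$ with
probability at least $p$: the unconditioned walk visits it with probability $p$, and meets
no other particle before. If there are several top sites, $Y$ thus increases by $3/5$ with
probability at least $2p$. If there is only one, $Y$ increases by $1$ with probability at
least $p$. In that case, the parent of the top site has a second upper neighbour, which is
vacant. With probability at least $p/2$, the walk visits this neighbour and then steps
onto that parent, which increases $Y$ by $2/5$. In both cases,
\[
\delta_n:=\E[Y_{n+1}-Y_n\mid\F_n]\ge\frac{6/5}{\hei_n+2}.
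\]
Since $\hei_n\le n$, the sum $A_n:=\delta_0+\dots+\delta_{n-1}$ tends to infinity. By
L\'evy's conditional Borel--Cantelli Lemma \cite{Fre}, a sum of adapted $[0,1]$-valued
variables is almost surely asymptotic to the sum of their conditional expectations
whenever the latter diverges.\footnote{Here is the proof. The martingale with increments
$(Y_{n+1}-Y_n-\delta_n)/(1+A_{n+1})$ is bounded in $L^2$, because
$\sum_n\delta_n/(1+A_{n+1})^2\le1$. It therefore converges, and Kronecker's Lemma gives
$(Y_n-A_n)/A_n\to0$.} So $\hei_n\sim Y_n\sim A_n$ almost surely, and
\[
A_{n+1}^2-A_n^2\ge2A_n\delta_n\ge\frac{12}5-o(1).
\]
Summing over $n$ yields $\liminf\hei_n^2/n\ge12/5>2$.
\end{proof}

We end with two questions that these arguments leave open.

\begin{question}
Are $\hei_n$ and $\dev_n$ both of order $\sqrt n$, as the shape theorem conjectured in
\cite{Mar} suggests?
\end{question}

\begin{question}
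Does the width of the red area grow sublinearly in time?
\end{question}

\begin{thebibliography}{PYZ}

\bibitem[BY]{BY} I.~\textsc{Benjamini} and A.~\textsc{Yadin}, \emph{Upper bounds on the
growth rate of Diffusion Limited Aggregation}, arXiv:1705.06095, 2017.

\bibitem[DJ]{DJ} A.~\textsc{Dembo} and M.~\textsc{Junge}, \emph{Diffusion-limited
aggregation: Boundary, vacancies and shape exclusion}, arXiv:2610.37625, 2026.

\bibitem[Fre]{Fre} D.~\textsc{Freedman}, \emph{Another note on the Borel--Cantelli lemma
and the strong law, with the Poisson approximation as a by-product}, Annals of
Probability, vol.~1, p.~910--925, 1973.

\bibitem[FP]{FP} A.~\textsc{Frieze} and W.~\textsc{Pegden}, \emph{Diffusion limited
aggregation on the Boolean lattice}, Annals of Applied Probability, vol.~28,
p.~3528--3557, 2018.

\bibitem[Har]{Har} T.~E.~\textsc{Harris}, \emph{Nearest-neighbor Markov interaction
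processes on multidimensional lattices}, Advances in Mathematics, vol.~9, p.~66--89, 1972.

\bibitem[Kes]{Kes} H.~\textsc{Kesten}, \emph{How long are the arms in DLA?}, Journal of
Physics A, vol.~20, p.~L29--L33, 1987.

\bibitem[LS]{LS} I.~\textsc{Losev} and S.~\textsc{Smirnov}, \emph{How long are the arms in
DBM?}, arXiv:2307.14931, 2023.

\bibitem[Mar]{Mar} S.~\textsc{Martineau}, \emph{Directed Diffusion-Limited Aggregation},
ALEA, vol.~14, p.~249--270, 2017; arXiv:1411.3667.

\bibitem[PYZ]{PYZ} E.~B.~\textsc{Procaccia}, J.~\textsc{Ye} and Y.~\textsc{Zhang},
\emph{Stationary DLA is well defined}, arXiv:1907.00381, 2019.

\bibitem[WS]{WS} T.~A.~\textsc{Witten} and L.~M.~\textsc{Sander}, \emph{Diffusion-limited
aggregation, a kinetic critical phenomenon}, Physical Review Letters, vol.~47,
p.~1400--1403, 1981.

\end{thebibliography}
\end{document}
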